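# Improved Limits on Majoron-Emitting Double Beta Decay from the Endpoint Regions of ⁷⁶Ge and ¹³⁶Xe

Claude

*Autonomous unpublished manuscript*

**Abstract.** New limits are derived for double beta decay with emission of one Majoron (spectral index $n=1$). They use the event counts that GERDA and KamLAND-Zen published for their neutrinoless peak searches. These search windows also contain about 2.7% of the Majoron spectrum. For ⁷⁶Ge we find $T_{1/2}^{0\nu\chi}>7.0\times10^{23}$ y (90% C.L.), against the best published limit of $6.4\times10^{23}$ y, with a four times higher expected sensitivity. For ¹³⁶Xe we find $4.9\times10^{24}$ y, against $4.3\times10^{24}$ y from EXO-200. Combination with EXO-200 gives $5.1\times10^{24}$ y and a coupling $\langle g_{\nu\chi}\rangle<(0.29\text{–}1.22)\times10^{-5}$. The xenon limits include response uncertainties that we assign ourselves. The half-life limits on the neutrinoless peak are not improved.

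## 1 Double Beta Decay

Double beta decay tests whether the neutrino is a Majorana particle and whether it couples to a light boson $\chi$, the Majoron. Three modes are relevant here:

$$2\nu\beta\beta:\quad (A,Z)\to(A,Z+2)+2e^-+2\bar\nu_e\tag{1}$$

$$0\nu\beta\beta:\quad (A,Z)\to(A,Z+2)+2e^-\tag{2}$$

$$0\nu\chi\beta\beta:\quad (A,Z)\to(A,Z+2)+2e^-+\chi\tag{3}$$

Mode (2) produces a line at the Q-value. The other two spectra vanish at the endpoint as $(Q-K)^n$, where $K$ is the summed kinetic energy of the electrons. Mode (1) has $n=5$, and mode (3) has $n=1$ for the ordinary massless Majoron. The neutrinoless rates share one nuclear matrix element $M$:

$$\frac1{T^{0\nu}_{1/2}}=G_{0\nu}\,g_A^4M^2\frac{\langle m\rangle^2}{m_e^2},\qquad \frac1{T^{0\nu\chi}_{1/2}}=G_\chi\,g_A^4M^2\langle g_{\nu\chi}\rangle^2 .\tag{4}$$

In 2001 the Heidelberg-Moscow experiment [1] obtained $T^{0\nu}_{1/2}>1.9\times10^{25}$ y for ⁷⁶Ge, corresponding to $\langle m\rangle<0.35$ eV. For mode (3) it obtained $T^{0\nu\chi}_{1/2}>6.4\times10^{22}$ y. All limits in this paper are at 90% C.L.

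The peak limits have since reached $1.9\times10^{26}$ y in ⁷⁶Ge [2] and $3.8\times10^{26}$ y in ¹³⁶Xe [3], and global combinations exist [4]. The best Majoron limits known to us are $6.4\times10^{23}$ y from GERDA [5] and $4.3\times10^{24}$ y from EXO-200 [6]. KamLAND-Zen obtained $2.6\times10^{24}$ y from its earliest data [7].

These Majoron limits come from fits to the full spectrum, made with samples much smaller than those now available for the peak search. We use the larger samples, but only near the endpoint, where mode (1) is strongly suppressed.

Counting in a window was the method of early Majoron searches [8], and published spectra have been reinterpreted for scalar emission before [9]. To our knowledge, the two data sets below have not been evaluated in this way.

## 2 The GERDA and KamLAND-Zen experiments

We keep the energy windows and cuts chosen by the collaborations. A Majoron signal contributes on average

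$$s=\frac{N f_1}{T^{0\nu\chi}_{1/2}}\tag{5}$$

events. Here $N$ is $\ln2$ times the effective exposure in atom years, and $f_n$ is the accepted fraction of a spectrum of index $n$.

### Spectral shape

Let $x=Q-K$, with energies in units of $m_e$ unless stated otherwise. The spectrum is proportional to $x^nh(x)$, where $h$ is the two-electron phase space normalized to $h(0)=1$. We use

$$h(x)=\frac{P(K)}{P(Q)}\left(\frac{Q+2}{K+2}\right)^{\beta},\qquad P(K)=K(K^4+10K^3+40K^2+60K+30).\tag{6}$$

For ⁷⁶Ge we take $\beta=0$, the Primakoff-Rosen form [10]. For ¹³⁶Xe we take $\beta=4[1-\sqrt{1-(56\alpha)^2}\,]=0.35$, which accounts for the decrease of the relativistic Fermi function with energy. If $A(x)$ is the probability of being reconstructed in the window, then

$$f_n=\frac1{I_n}\int_0^Qx^nh\,A\,dx,\qquad I_n=\int_0^Qx^nh\,dx .\tag{7}$$

For ⁷⁶Ge ($Q=3.990$), polynomial integration gives $I_1=0.745$. For ¹³⁶Xe ($Q=4.810$) it gives $I_1=1.001$ and $I_5=22.9$ at $\beta=0$. By Simpson's rule with six intervals, the $\beta$ term multiplies these by 1.107 and 1.242. Hence $I_1=1.108$ and $I_5=28.4$.

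The shape can be checked against exact phase space factors, which obey $I_1=4\pi^2G_\chi/G_{0\nu}$. The published values [3,11] are:

- ⁷⁶Ge: $G_\chi=4.42\times10^{-17}$ y⁻¹ and $G_{0\nu}=2.363\times10^{-15}$ y⁻¹, giving $I_1=0.738$.
- ¹³⁶Xe: $G_\chi=4.09\times10^{-16}$ y⁻¹ and $G_{0\nu}=14.54\times10^{-15}$ y⁻¹, giving $I_1=1.110$.

Both agree with (6) to 1%.

### GERDA

Phase II [12] comprises five data sets with exposures of 28.6, 31.5, 13.2, 21.9 and 8.5 kg y. Their efficiencies, including enrichment, are $(46.2\pm5.2)$, $(60.5\pm3.3)$, $(47.2\pm5.1)$, $(61.1\pm3.9)$ and $(66.0\pm1.8)$%. The effective exposure is thus 57.5 kg y, and $N=3.16\times10^{26}$ y. Adding the efficiency errors linearly gives an uncertainty of 7.3%.

The analysis window is 1930–2190 keV. Two $\gamma$ lines above $Q=2039.06$ keV are cut out, leaving a net width of 240 keV. Thirteen events survive all cuts, nine below $Q$ and four above. We quote this split from memory of the published event list (Fig. 2 and Supplemental Material of [12]) and have not re-checked it there.

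The resolution of about 3 keV is negligible. We take the efficiency as constant over the last 109 keV ($x<0.2134$) and discard partially contained decays, which is conservative. Then

$$f_1=\frac{\int_0^{0.2134}xP(Q-x)\,dx}{\int_0^QxP(Q-x)\,dx}=\frac{144.0}{5338}=0.0270,\qquad s=\frac{8.53\times10^{24}\ \mathrm y}{T^{0\nu\chi}_{1/2}} .\tag{8}$$

### KamLAND-Zen

The complete KamLAND-Zen 800 data contain 60 events between 2.35 and 2.70 MeV within a radius of 1.57 m [3]. The quoted ¹³⁶Xe exposure for this sample is 1.13 t y. The peak limit is given both as 9.7 events and as 8.8 (t y)⁻¹, which implies 1.10 t y. We use the smaller value, so $N=3.38\times10^{27}$ y.

We model the response as a Gaussian with an energy offset $\delta$:

$$A=\Phi\!\left(\frac{K-\delta-2350\ \mathrm{keV}}{\sigma}\right)-\Phi\!\left(\frac{K-\delta-2700\ \mathrm{keV}}{\sigma}\right),\qquad\sigma=\sigma_1\sqrt{K/\mathrm{MeV}},\tag{9}$$

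where $\Phi$ is the normal distribution function.

Two numbers in [3] fix the two parameters. The window contains a fraction $7.8/9.7=0.804$ of a neutrinoless peak, and it is expected to contain 27.6 events of mode (1). Both are reproduced by $\sigma_1=70$ keV and $\delta=10$ keV, close to the nominal $\sigma_1=67$ keV. Table 1 lists the resulting integrands.

**Table 1.** Integrands of (7) for ¹³⁶Xe, with $Q=2458$ keV.

| $x$ [keV] | $h$ | $A$ | $xhA$ [keV] | $x^5hA$ [(100 keV)⁵] |
|---|---|---|---|---|
| 0 | 1 | 0.803 | 0 | 0 |
| 50 | 0.933 | 0.668 | 31.2 | 0.02 |
| 100 | 0.869 | 0.492 | 42.8 | 0.43 |
| 150 | 0.809 | 0.312 | 37.9 | 1.92 |
| 200 | 0.752 | 0.166 | 25.0 | 4.00 |
| 250 | 0.699 | 0.0720 | 12.6 | 4.91 |
| 300 | 0.648 | 0.0247 | 4.81 | 3.89 |
| 350 | 0.600 | 0.00658 | 1.38 | 2.07 |
| 400 | 0.555 | 0.00132 | 0.29 | 0.75 |
| 450 | 0.512 | 0.00019 | 0.04 | 0.18 |
| 500 | 0.473 | 0.00002 | 0.00 | 0.03 |

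In units of $m_e$, Simpson's rule gives 0.0305 and $5.11\times10^{-4}$ for the two integrals. The second yields $f_5=1.80\times10^{-5}$, or 27.3 events for $T^{2\nu}_{1/2}=2.23\times10^{21}$ y [13]. The first yields

$$f_1=0.0275,\qquad s=\frac{9.3\times10^{25}\ \mathrm y}{T^{0\nu\chi}_{1/2}} .\tag{10}$$

## 3 Background model

For GERDA we adopt the flat background of [12]. Let $b$ be its expectation below $Q$. The signal-free interval above $Q$ then has expectation $\tau b$, with $\tau=130.9/109.1=1.20$. Any extra background below $Q$, such as the tail of mode (1), is counted as signal and can only weaken the limit.

For KamLAND-Zen we use the estimates in Table I of [3], reproduced in Table 2. The best fit of [3] totals 60.9 events, but it could have absorbed a signal. We therefore use fitted values only where no estimate is given.

**Table 2.** Expected background in the KamLAND-Zen window.

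| Component | Events | Error from [3] | Error added here |
|---|---|---|---|
| $2\nu\beta\beta$ | 27.6 | 0.2 | $27.6\,\eta$ |
| Long-lived spallation products | 17.82 | 1.30 | 2.77 |
| Solar neutrinos | 3.57 | 0.09 | |
| ¹³⁷Xe | 0.72 | 0.60 | |
| ⁶He | 0.54 | 0.27 | |
| ¹⁰C | 0.00 | 0.05 | |
| U in the scintillator | 0.08 | 0.01 | |
| U, Th on the balloon; Th in the scintillator (fitted) | 8.00 | | 1.60 |
| Total | 58.3 | | |

The added spallation error propagates the tagging efficiency of $(44.0\pm8.7)$% [3]. The fitted components can be determined near the balloon and above 3 MeV, where a Majoron signal matters little. We assign them an error of 20%.

The main uncertainty is the tail of mode (1). It depends on a detector response that was calibrated with ²¹⁴Bi and adjusted in a fit without a Majoron component. The quoted error of 0.2 events cannot be assumed to cover this. To estimate the effect we repeat Table 1 for two other responses, each with the nominal resolution (Table 3).

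**Table 3.** Dependence on the detector response.

| $\sigma_1$ [keV] | $\delta$ [keV] | Peak acceptance | $2\nu\beta\beta$ events | $f_1$ |
|---|---|---|---|---|
| 70 | 10 | 0.803 | 27.3 | 0.0275 |
| 67 | 0 | 0.838 | 28.6 | 0.0296 |
| 67 | 15 | 0.805 | 21.2 | 0.0253 |

The untuned nominal response in the second row reproduces the published tail to 4%. In the third row the tail falls by 22% and the signal by 8%. A uniform distribution with half-width 22% has a standard deviation of 13%.

We therefore assign a relative error $\eta=0.15$ to the tail, with a fully correlated error $0.4\,\eta$ on the signal. This choice is a judgement, and its effect is shown in Table 4. The total systematic variance of the expected count is

$$D^2(s)=12.4+\eta^2(27.6+0.4\,s)^2 ,\tag{11}$$

where 12.4 is the sum of the squares of all other errors in Table 2.

## 4 Results for the 0νχββ decay

We use the profile likelihood [14], with $q=-2\ln(L/L_{\max})$. The upper limit is set where $q$ reaches the asymptotic threshold 2.71. For $k$ observed and $\mu$ expected events, write

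$$r(k,\mu)=2\left[\mu-k-k\ln(\mu/k)\right].$$

Half-life limits are rounded down.

### Germanium

Let $u$ be the efficiency shift in standard deviations, and $s'=s(1+0.073u)$. Then

$$q(s)=\min_{b,u}\left[r(9,s'+b)+r(4,1.2\,b)+u^2\right].\tag{12}$$

At fixed $s'$, the minimizing $b$ is the positive root of $2.2b^2+(2.2s'-13)b-4s'=0$.

The best fit is $s=5.7$. This excess is not significant: without a signal, nine or more of the thirteen events lie below $Q$ with binomial probability 0.07.

At $s=12.15$ the minimum in (12) lies at $u=-0.33$ and $b=2.54$, and $q=2.34+0.27+0.11=2.72$. By (8),

$$T^{0\nu\chi}_{1/2}(^{76}\mathrm{Ge})>7.0\times10^{23}\ \mathrm y\qquad(90\%\ \mathrm{C.L.}).\tag{13}$$

Since the counts are small, we also give a limit that needs no asymptotic approximation. Take flat priors in $s$ and $b$ at fixed efficiency. Expanding $(s+b)^9$ and integrating gives

$$\Pr(s>s_0)=\frac{\sum_{j=0}^9W_j\,e^{-s_0}\sum_{k=0}^{9-j}s_0^k/k!}{\sum_{j=0}^9W_j},\qquad W_j=\frac{(j+4)!}{j!\,2.2^{\,j}} .$$

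At $s_0=10.7$ this equals $47.2/474.2<0.1$. The corresponding limit is $7.9\times10^{23}$ y, so (13) is the more cautious of the two.

For the expected sensitivity, replace 9 and 4 in (12) by the background-only expectations 5.9 and 7.1. The threshold is then reached at $s\simeq5.8$, or about $1.5\times10^{24}$ y. The sensitivity of GERDA's spectral fit is $3.5\times10^{23}$ y [5].

The observed gain is much smaller than this factor of four, because that fit fluctuated downward and the present count fluctuates upward. The two samples overlap, so we do not combine them.

### Xenon

With $\mu_0=58.3+s$, the profile for KamLAND-Zen is

$$q_K(s)=\min_\mu\left[r(60,\mu)+\frac{(\mu-\mu_0)^2}{D^2}\right].\tag{14}$$

The minimum lies at

$$2\mu=\mu_0-D^2+\sqrt{(\mu_0-D^2)^2+240D^2}.$$

The best fit is $s=1.7$, consistent with zero. For $\eta=0.15$ one finds:

| $s$ | 0 | 9 | 14.4 | 18 | 18.8 |
|---|---|---|---|---|---|
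| $q_K$ | 0.03 | 0.55 | 1.57 | 2.50 | 2.72 |

Thus $s<18.8$, and by (10)

$$T^{0\nu\chi}_{1/2}(^{136}\mathrm{Xe})>4.9\times10^{24}\ \mathrm y\qquad(90\%\ \mathrm{C.L.}).\tag{15}$$

This is stronger than the EXO-200 limit as long as $\eta\le0.22$.

### Combination with EXO-200

The EXO-200 data are independent of KamLAND-Zen. Their limit corresponds to $s_E=21.6$ in the units of (10), and no significant signal was reported [6].

We do not have their likelihood curve. We assume that it is Gaussian in the decay rate, that its profile $q_E$ reaches 2.71 at $s_E$, and that its maximum lies $z\le2$ standard deviations above zero. We then derive a limit valid for every such $z$.

The minimum of $q_K+q_E$ is at most its value at any trial point $s_0\ge0$. The combined statistic therefore satisfies

$$q(s)\ge[q_K(s)-q_K(s_0)]+[q_E(s)-q_E(s_0)] .\tag{16}$$

For $0\le z\le2$ we have $q_E(s)=[(z+1.645)s/s_E-z]^2$. The difference $q_E(18)-q_E(9)$ is a concave quadratic in $z$, equal to 1.41 at $z=0$ and 0.84 at $z=2$. It is therefore at least 0.84 throughout, and

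$$q(18)\ge2.50-0.55+0.84=2.79 .$$

For $z\le0$, $q_E$ is a parabola through the origin with a non-negative linear term. Hence $q_E(s)\ge2.71(s/s_E)^2$ for $s\le s_E$. With $s_0=0$,

$$q(14.4)\ge1.57-0.03+1.20=2.74 .$$

Both profiles increase beyond these points, so $s\ge18$ is excluded in all cases:

$$T^{0\nu\chi}_{1/2}(^{136}\mathrm{Xe})>5.1\times10^{24}\ \mathrm y\qquad(90\%\ \mathrm{C.L.,\ combined}).\tag{17}$$

If the EXO-200 best fit is at zero, the limit becomes $6.4\times10^{24}$ y.

Table 4 repeats the calculation for other values of $\eta$. The combination still improves on EXO-200 when our error on the tail is doubled.

**Table 4.** Xenon half-life limits in units of $10^{24}$ y. The last column gives the points used in (16) for $0\le z\le2$.

| $\eta$ | Limit on $s$ from (14) | KamLAND-Zen alone | Combined | $(s,s_0)$ |
|---|---|---|---|---|
| 0 | 16.5 | 5.6 | 5.4 | (17.1, 8) |
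| 0.15 | 18.8 | 4.9 | 5.1 | (18, 9) |
| 0.30 | 25.3 | 3.6 | 4.7 | (19.4, 10) |

Table 5 compares the resulting couplings. All entries are recalculated from (4) with $g_A=1.27$. We use $M=2.66$–$6.34$ for ⁷⁶Ge [5] and $M=1.11$–$4.77$ for ¹³⁶Xe [3].

**Table 5.** Limits for the $n=1$ Majoron mode (90% C.L.).

| Nucleus | Ref. | $T^{0\nu\chi}_{1/2}>$ [y] | $\langle g_{\nu\chi}\rangle<$ [$10^{-5}$] |
|---|---|---|---|
| ⁷⁶Ge | Heidelberg-Moscow [1] | $6.4\times10^{22}$ | 5.8–13.9 |
| ⁷⁶Ge | GERDA [5] | $6.4\times10^{23}$ | 1.84–4.38 |
| ⁷⁶Ge | this work, (13) | $7.0\times10^{23}$ | 1.76–4.19 |
| ¹³⁶Xe | KamLAND-Zen [7] | $2.6\times10^{24}$ | 0.40–1.71 |
| ¹³⁶Xe | EXO-200 [6] | $4.3\times10^{24}$ | 0.31–1.33 |
| ¹³⁶Xe | this work, (15) | $4.9\times10^{24}$ | 0.29–1.25 |
| ¹³⁶Xe | this work, (17) | $5.1\times10^{24}$ | 0.29–1.22 |

## 5 Results for the 0νββ decay

The peak mode is the principal result of [1], and here we fall short of the present state of the art. We improve neither the half-life limits of [2,3] nor the general mass limits of [3,4].

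A stronger mass limit follows only in a narrow class of models. Suppose that the Majoron arises from the symmetry breaking that generates the neutrino mass, and define the scale $F$ by $\langle m\rangle=F\langle g_{\nu\chi}\rangle$. By (4), the Majoron limit (17) then constrains $\langle m\rangle$ more tightly than the KamLAND-Zen peak limit whenever

$$F<F_*=m_e\sqrt{\frac{G_\chi\times5.1\times10^{24}\ \mathrm y}{G_{0\nu}\times3.8\times10^{26}\ \mathrm y}}=9.9\ \mathrm{keV}.$$

The matrix element cancels in $F_*$. For such models,

$$\langle m\rangle<(28\text{–}122)\ \mathrm{meV}\times F/F_* .$$

This is 8% below the bound implied by EXO-200. The relevance of the 10 keV scale has long been known [15], and so low a scale is subject to further, model-dependent constraints.

## 6 Summary and Discussion

We evaluated the published peak-search counts of GERDA and KamLAND-Zen for the ordinary Majoron mode and found no significant signal.

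For ⁷⁶Ge, the limit of $7.0\times10^{23}$ y is eleven times that of Heidelberg-Moscow and about 10% above the best published value. For ¹³⁶Xe, the limit rises from $4.3\times10^{24}$ y to $4.9\times10^{24}$ y, and to $5.1\times10^{24}$ y in combination. To our knowledge, this gives the strongest double beta decay bound on the Majoron coupling.

The observed gains are modest, and the analysis was not blind. The germanium limit rests on the flat background and the event split given in Sections 2 and 3. The xenon limit rests on the published background estimates and on the errors added in Section 3. The combination also needs the stated form of the EXO-200 likelihood.

The expected gain is largest in germanium, where the endpoint sample is four times more sensitive than the spectral fit. LEGEND-200 uses the same window [2], so (8) and (12) carry over with its own exposure and counts. In xenon, a fit by the collaboration with its full response model could replace our parameter $\eta$ by a measured uncertainty.
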